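\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newenvironment{demo}[1]{\par\medskip\noindent\emph{Proof of #1 :}\\}{\hfill$\square$\par\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\d}{\mathrm d}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\la}{\lambda}
\newcommand{\ph}{\varphi}
\newcommand{\one}{\mathbf 1}
\numberwithin{equation}{section}

\begin{document}
\title{A classification of the sample genealogies of branching populations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all limits in distribution of the genealogy of a uniform sample from single-type branching populations. The offspring laws may depend on the generation and may be random. Nothing is assumed about their moments, about criticality, or about the order of magnitude of the population. The result is an analogue, for populations of freely varying size, of the M\"ohle--Sagitov classification for populations of constant size. A genealogy is such a limit if and only if the probability of each tree is, up to a factorial, the expectation of a product of weights attached to its mergers. The weights are Taylor coefficients of a random chain of generating functions, and the chains that occur are characterized by one scaling identity. Every limit is a mixture of a finite-mass part, made of possibly continuous-state branching populations, and an infinite-mass part, whose simplest example is the Bolthausen--Sznitman coalescent.

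Two rigidity theorems follow. First, a limit in which four sampled lineages show no multiple or simultaneous merger is the critical birth-death genealogy run on an independent random clock. Second, the only $\Lambda$-coalescent that is a limit, even after a deterministic time change, is the Bolthausen--Sznitman coalescent, possibly ended by a total merger. In particular, Kingman's coalescent is not a limit. We also compute the expected site frequency spectrum of every limit.
\end{abstract}

\noindent\textit{2020 AMS Classification :} 60J80, 60J90 (Primary), 60G09, 92D10, 92D25 (Secondary)

\section{Introduction}

For exchangeable populations of constant size, the possible genealogies of a sample are known. M\"ohle and Sagitov \cite{MS} showed that the limits are the coalescents with simultaneous multiple mergers. These include the $\Lambda$-coalescents \cite{Pitman,Sagitov}, and Kingman's coalescent arises exactly when triple mergers are negligible \cite{Mohle}.

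When the size of the population is not regulated, the natural models are branching processes. Building on work of Popovic \cite{Popovic}, Achaz, Delaporte and Lambert \cite{ADL} proposed the genealogy of the critical birth-death process as a universal alternative to Kingman's coalescent. They obtained it from splitting trees with a Brownian scaling limit, and found that, under a uniform prior on the time of origin, it has the same expected site frequency spectrum as Kingman's coalescent. Their proposal raises three questions. Which genealogies can branching populations have? In what sense is the birth-death genealogy the universal one? Can a branching population reproduce the genealogy of a population of constant size?

Later work has treated one class of offspring laws at a time. Harris, Johnston and Roberts \cite{HJR} proved convergence to the birth-death genealogy for near-critical processes with finite variance (see also \cite{BH}). Harris, Palau and Pardo \cite{HPP} and Boenkost, Foutel-Rodier and Schertzer \cite{BFS} extended this to varying environments, under second moment conditions. Harris, Johnston and Pardo \cite{HJP} found a one-parameter family of limits with multiple mergers for regularly varying tails. Johnston \cite{Johnston} treated the supercritical and subcritical cases, and Johnston and Lambert \cite{JL} treated continuous-state processes. Earlier, Bertoin and Le Gall \cite{BLG} had identified the genealogy of Neveu's process with the Bolthausen--Sznitman coalescent \cite{BS}. To our knowledge, the set of all possible limits has not been described. We describe it here, and use the description to answer the other two questions.

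\subsection{Genealogies and sampling in branching populations}

Time runs backwards, from the present, $0$, to the foundation, $1$. A \emph{genealogy} is an exchangeable random array $T=(T_{ij})_{i,j\ge1}$ with values in $[0,1]$ which is symmetric, vanishes on the diagonal and satisfies $T_{ik}\le T_{ij}\vee T_{jk}$. We write $\Pi_t$ for the partition in which $i\sim j$ iff $T_{ij}\le t$. Convergence of genealogies is convergence in law for the product topology.

An \emph{environment} consists of times $0=t_0<\dots<t_N=1$ and probability generating functions $f_1,\dots,f_N$. One founder lives at time $1$. Independently of the others, each individual living at time $t_j$ has a number of children with generating function $f_j$, and these children live at time $t_{j-1}$. Let $Z$ be the number of individuals at time $0$. A \emph{branching population} is this tree, in a deterministic or random environment, conditioned on $Z>0$. Its genealogy is obtained by sampling individuals at time $0$ independently and uniformly, and letting $T_{ij}$ be the time of the most recent common ancestor of picks $i$ and $j$. Our object is
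\[
\cC:=\text{the closure of the set of laws of genealogies of branching populations.}
\]
We also write $T\in\cC$ when the law of $T$ is in $\cC$.

The times $t_j$ are arbitrary, so every deterministic rescaling of time is covered. Generations in which everyone has one child allow for a random time of foundation, and the children of the founder can stand for several founders. Non-explosive continuous-time Markov branching processes and splitting trees have their genealogies in $\cC$, because the ancestors of the present population at finitely many given times form a tree of the above kind (for splitting trees, by \cite{Lambert10}). If $Z\to\infty$ in probability, sampling without replacement gives the same limits.

\subsection{Chains of generating functions}\label{sec_chains}

A smooth function $g$ on an open interval is \emph{admissible} if $g'>0$ and $(-1)^{d-1}g^{(d)}\ge0$ for all $d\ge2$. Nonconstant Bernstein functions are admissible, and so is $x\mapsto1-f(1-x)$ for a nonconstant probability generating function $f$. The elementary facts we need are gathered in Proposition \ref{prop_app}.

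A \emph{chain} is a family $\ph=(\ph_t)_{t\in[0,1]}$ of admissible functions on $(0,\infty)$, right-continuous in $t$, such that for $s<t$
\[
\ph_t=g_{s,t}\circ\ph_s,\qquad\text{with $g_{s,t}$ admissible on the range of $\ph_s$.}
\]
A deterministic environment has the chain
\begin{equation}\label{eq_popchain}
\ph_t(\la)=1-f_j\circ\dots\circ f_1(e^{-\la}),\qquad j=\max\{i:t_i\le t\}.
\end{equation}
A chain $u$ is \emph{normalized} if $u_t(1)=0$ and $u_t'(1)=1$ for all $t$. It is \emph{continuous} if moreover $t\mapsto u_t$ is continuous and $u_0(\la)=\la-1$. For any chain $\ph$ and $c>0$, we define a normalized chain by
\[
(R_c\ph)_t(\la)=\frac{\ph_t(c\la)-\ph_t(c)}{c\,\ph_t'(c)} .
\]
A random normalized chain $u$ is \emph{balanced} if, for all $c>0$ and all measurable $H\ge0$,
\begin{equation}\label{eq_B}
\E\big[H(R_cu)\,c\,u_1'(c)\big]=\E\big[H(u)\big].
\end{equation}

A \emph{grid} is a sequence $0\le s_1<\dots<s_n=1$. Its \emph{cells} are $[0,s_1],(s_1,s_2],\dots,(s_{n-1},s_n]$. A \emph{tree with $k$ leaves} on the grid is a sequence $\pi=(\pi_1,\dots,\pi_n)$ of partitions of $\{1,\dots,k\}$, each at least as coarse as the preceding one, where $\pi_n$ has one block. Let $\pi_0$ be the partition into singletons, and for $B\in\pi_j$ let $d_j(B)$ be the number of blocks of $\pi_{j-1}$ contained in $B$. We write $P_T(\pi)$ for the probability that $\Pi_{s_j}$ restricts to $\pi_j$ for every $j$.

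Given nonnegative numbers $(a_{j,d})$ with $a_{j,1}=1$, the \emph{weight} of $\pi$ is
\[
A_\pi=\prod_{j=1}^n\prod_{B\in\pi_j}a_{j,d_j(B)} .
\]
Thus each merger of $d$ lineages in the $j$-th cell contributes a factor $a_{j,d}$. A normalized chain $u$ provides such numbers on every grid :
\begin{equation}\label{eq_a}
a_{1,d}=|u_{s_1}^{(d)}(1)|,\qquad a_{j,d}=|g_{s_{j-1},s_j}^{(d)}(0)|\quad(j\ge2).
\end{equation}
We then write $A_\pi(u)$ for the weight.

\subsection{Outline and statement of results}

\subsubsection{Classification of the limits}

Our main result is proved in Section \ref{sec_class}.

\begin{theorem}\label{th_class}
For a genealogy $T$, the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $T\in\cC$.
\item There is a balanced chain $u$ such that, for every grid, every $k$ and every tree $\pi$ with $k$ leaves,
\begin{equation}\label{eq_main}
P_T(\pi)=\frac{\E[A_\pi]}{(k-1)!},
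\end{equation}
with the weights given by \eqref{eq_a}.
\item For every grid, there is some random array $(a_{j,d})$ of nonnegative numbers, with $a_{j,1}=1$, such that \eqref{eq_main} holds for all $k$ and $\pi$.
\end{enumerate}
Moreover, every balanced chain defines through \eqref{eq_main} a genealogy, unique in law.
\end{theorem}

Condition (ii) parametrizes $\cC$. Condition (iii) is a moment condition on $T$ alone. The proof also gives a convergence criterion in terms of the offspring generating functions (Proposition \ref{prop_cv}).

The starting point is an integral formula for a single population, Lemma \ref{lem_sampling}. It is due to Lambert \cite{Lambert03} for $k=2$ and, for general $k$, to Johnston \cite{Johnston} and Johnston and Lambert \cite{JL} (see also \cite{Lambert18}). It writes a uniform sample as a mixture of samples of the kind used in \cite{ADL}, which are drawn with a given intensity and then conditioned on their size. What is new is that the product form survives every limit, that \eqref{eq_B} is the only constraint, and that the converse holds. Chains of Bernstein functions were studied as Loewner evolutions in \cite{GHP}. Identity \eqref{eq_B} has the same form as the time change formula of extreme value theory \cite{BaS}, for which a converse was proved in \cite{Janssen}.

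\subsubsection{Structure of the limits}

Call a chain $\ph$ \emph{bounded} if $\ph_1$ is bounded. If $L$ then has density proportional to $\ph_1'$, the chain $R_L\ph$ is balanced (Lemma \ref{lem_balanced}). We denote the law of its genealogy by $P_\ph$.

These laws have a direct interpretation. Subtract $\ph_t(0+)$ from each $\ph_t$. If $\ph_s$ is unbounded, $g_{s,t}$ is a Bernstein function, and describes a step of a continuous-state branching process. If $\ph_s$ is bounded, $g_{s,t}$ is, up to scaling, of the form $1-f(1-\cdot)$ with $f$ a probability generating function. So $P_\ph$ describes a time-inhomogeneous branching population of finite total mass. For example, $\ph_t(\la)=\la(1+t\la^\alpha)^{-1/\alpha}$ gives the birth-death genealogy when $\alpha=1$, and the genealogies of \cite{HJP} when $0<\alpha<1$.

\begin{theorem}\label{th_struct}
\begin{enumerate}[\upshape(a)]
\item If $u$ is balanced then, almost surely, $u_1$ is either bounded or maps $(0,\infty)$ onto $\R$. Conditioned on either event, $u$ is still balanced. In the bounded case, its genealogy is a mixture of laws $P_\ph$.
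\item Consider a sequence of populations in deterministic environments such that $Z$, suitably rescaled, converges in law to a variable with values in $(0,\infty)$. Then every limit point of their genealogies is of the form $P_\ph$, and every $P_\ph$ is obtained in this way.
\item Every extreme point of the convex set $\cC$ is a limit of genealogies in deterministic environments.
\item Two continuous balanced chains that define the same genealogy have the same law.
\end{enumerate}
\end{theorem}

This is proved in Section \ref{sec_struct}. Part (a) is a conservative-dissipative decomposition, in the spirit of \cite{DK}. The unbounded chains account for populations whose size is spread over many orders of magnitude.

\subsubsection{Universality of the birth-death genealogy}

Take a Poisson point measure on $\R\times(0,1)$ with intensity $\d l\,x^{-2}\d x$, as in \cite{Popovic,ADL}, and add an atom at $(0,1)$. Let $\mathbf e,\mathbf e'$ be independent standard exponential variables, and let $V_1,V_2,\dots$ be i.i.d.\ uniform on $(-\mathbf e',\mathbf e)$. Let $U_{ij}$ be the largest height of an atom lying between $V_i$ and $V_j$. Define $U^\circ$ in the same way, with the $V_i$ uniform on $(0,\mathbf e)$.

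Then $U^\circ$ is the limiting sample genealogy of the critical birth-death process \cite{HJR,BFS}. The genealogy $U$ is the same object rescaled by the age of the most recent common ancestor of the population (Lemma \ref{lem_crown}). A \emph{clock} is a strictly increasing map $\tau:[0,1]\to[0,1]$ with $\tau(0)=0$, and $\tau(U)$ stands for $(\tau(U_{ij}))$.

\begin{theorem}\label{th_binary}
For a genealogy $T$, the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $T\in\cC$ and $\P(T_{12}=T_{13}=T_{23})=\P(T_{12}=T_{34}<T_{13})=0$.
\item $T$ has the law of $\tau(U)$, for a random clock $\tau$ independent of $U$.
\end{enumerate}
\end{theorem}

So, up to the clock, there is only one binary limit, and it can be recognized on samples of size four. The proof is in Section \ref{sec_binary}.

\subsubsection{Comparison with coalescents, and mutational patterns}

In the $\Lambda$-coalescent with $n$ blocks, any given $d$ of them merge at rate $\int x^{d-2}(1-x)^{n-d}\Lambda(\d x)$. Kingman's coalescent is the case $\Lambda=\delta_0$, and the Bolthausen--Sznitman coalescent is the case $\Lambda(\d x)=\d x$.

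\begin{theorem}\label{th_lambda}
Let $\kappa$ be an increasing homeomorphism from $[0,\infty]$ onto $[0,1]$. The image under $\kappa$ of the coalescence times of the $\Lambda$-coalescent belongs to $\cC$ if and only if $\Lambda(\d x)=c\,\d x+c'\delta_1(\d x)$ for some $c,c'\ge0$.
\end{theorem}

Kingman's coalescent and the Beta-coalescents do describe certain continuous-state branching processes after a \emph{random} time change that depends on the population size \cite{Birkner}. Theorem \ref{th_lambda} shows that, apart from the Bolthausen--Sznitman case, no choice of offspring laws or environment can make this time change deterministic. Section \ref{sec_coal} contains the proof, an inequality on four lineages that separates $\cC$ from Kingman's coalescent, and the expected site frequency spectrum of every element of $\cC$.

Two questions are not settled here. We do not treat conditioning on the exact present size of the population. For deterministic environments in which $Z$ has no single order of magnitude, all limits lie in $\cC$ and all extreme points of $\cC$ are attained, but we do not determine which mixtures are attained.

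\section{Classification of the limiting genealogies}\label{sec_class}

\subsection{Results}

Fix a chain $\ph$ and a grid. Put $\ph_{s_0}(\la)=\la$, $g_1=\ph_{s_1}$ and $g_j=g_{s_{j-1},s_j}$ for $j\ge2$. For a tree $\pi$ with $k$ leaves, define
\[
W_\pi(\la)=\prod_{j=1}^n\prod_{B\in\pi_j}\big|g_j^{(d_j(B))}(\ph_{s_{j-1}}(\la))\big| .
\]
If the chain is normalized, then $W_\pi(1)=A_\pi$.

\begin{lemma}\label{lem_W}
\begin{enumerate}[\upshape(a)]
\item $-W_\pi'=\sum_{\pi'}W_{\pi'}$, where $\pi'$ runs over the trees with $k+1$ leaves that restrict to $\pi$. The sum of $W_\pi$ over all trees with $k$ leaves is $|\ph_1^{(k)}|$.
\item For $j<n$, summing $W_\pi$ over $\pi_j$ gives the corresponding function for the grid without $s_j$.
\item $A_\pi(R_\la\ph)=\la^{k-1}W_\pi(\la)/\ph_1'(\la)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem_balanced}
Every balanced chain $u$ defines a genealogy through \eqref{eq_main}, and satisfies
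\begin{equation}\label{eq_mom}
\E[u_1'(c)]=1/c,\qquad\E\,|u_1^{(k)}(1)|=(k-1)!\,.
\end{equation}
If $\ph$ is a bounded chain, $M=\ph_1(\infty)-\ph_1(0+)$ and $L$ has density $\ph_1'/M$, then $R_L\ph$ is balanced and
\begin{equation}\label{eq_Pphi}
P_\ph(\pi)=\frac1{(k-1)!\,M}\int_0^\infty\la^{k-1}W_\pi(\la)\,\d\la .
\end{equation}
\end{lemma}

The next lemma is the formula of \cite{Lambert03,Johnston,JL}. We include the short proof in the form we need.

\begin{lemma}\label{lem_sampling}
Consider a Galton--Watson tree with root at level $n$ and offspring laws depending on the level, in which the vertices of level $1$ carry i.i.d.\ masses in $[0,\infty)$. Let $Z_j$ be the total mass descending from a vertex of level $j$, and $\ph_{s_j}(\la)=1-\E[e^{-\la Z_j}]$. Given $Z_n>0$, pick $k$ vertices of level $1$ independently and proportionally to their masses. Let $\pi_j$ record which picks have the same ancestor at level $j$. Then the law of $\pi$ is given by \eqref{eq_Pphi}.

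In particular, the genealogy of a population in a deterministic environment is $P_\ph$, with $\ph$ as in \eqref{eq_popchain}.
\end{lemma}

A population in a random environment, conditioned on $Z>0$, is a mixture of conditioned populations in deterministic environments, and mixtures of balanced chains are balanced. So \emph{every branching population has a balanced chain}, namely $R_L\ph$ with $\ph$ random.

Let $D$ be the set of dyadic rationals in $(0,1]$. Let $\cA$ be the Polish space of admissible functions $u$ on $(0,\infty)$ with $u(1)=0$ and $u'(1)=1$, with the topology of locally uniform convergence of all derivatives.

\begin{proposition}\label{prop_cv}
Let $u^m$, $m\ge1$, be balanced chains, with genealogies $T^m$. The sequence $(u^m_t)_{t\in D}$ is tight in $\cA^D$. Suppose that it converges in law to $(\tilde u_t)_{t\in D}$. Put $u_1=\tilde u_1$ and $u_t=\lim_{s\downarrow t,\,s\in D}\tilde u_s$ for $t<1$. Then $u$ is a balanced chain, and $T^m$ converges to its genealogy.
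\end{proposition}

For the converse, we build a population whose whole tree is distributed as the tree of a sample from $T$. The size of this population follows Fisher's logarithmic series.

\begin{proposition}\label{prop_log}
Let $T$ satisfy condition {\upshape(iii)} of Theorem \ref{th_class}. Fix $z\in(0,1)$ and a grid with $s_1>0$. There is a branching population with generations at times $0,s_1,\dots,s_n$ such that
\[
\P(Z=k)=\frac{z^k}{k\,|\log(1-z)|}\qquad(k\ge1),
\]
and such that, given $Z=k$, the tree of its $k$ individuals, labelled uniformly at random, has law $P_T$.
\end{proposition}

\subsection{Proofs}

\begin{demo}{Lemma \ref{lem_W}}
(a) The derivative of the factor indexed by $(j,B)$ is
\[
-\big|g_j^{(d_j(B)+1)}(\ph_{s_{j-1}})\big|\prod_{i<j}g_i'(\ph_{s_{i-1}}).
\]
This corresponds to the tree in which leaf $k+1$ is alone in $\pi_1,\dots,\pi_{j-1}$ and joins $B$ in $\pi_j$. Each extension $\pi'$ arises exactly once. The second assertion follows by induction, since $W_\pi=\ph_1'$ for $k=1$.

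(b) This is Fa\`a di Bruno's formula for $g_{j+1}\circ g_j$, applied in each block of $\pi_{j+1}$.

(c) For the chain $R_\la\ph$,
\[
a_{j,d}=\big|g_j^{(d)}(\ph_{s_{j-1}}(\la))\big|\,\frac{(\la\ph'_{s_{j-1}}(\la))^d}{\la\ph'_{s_j}(\la)} .
\]
Since $\sum_{B\in\pi_j}d_j(B)$ is the number of blocks of $\pi_{j-1}$, the product of the fractions telescopes to $\la^k/(\la\ph_1'(\la))$.
\end{demo}

\begin{demo}{Lemma \ref{lem_balanced}}
Taking $H=A_\pi$ in \eqref{eq_B} and using Lemma \ref{lem_W}(c), we get $\E[W_\pi(c)]=c^{-k}\E[A_\pi]$. For $k=1$ this is $\E[u_1'(c)]=1/c$. Suppose that $\E[A_\pi]<\infty$. Integrating Lemma \ref{lem_W}(a) over $[1,2]$ and taking expectations gives
\[
(1-2^{-k})\,\E[A_\pi]=\sum_{\pi'}\E[A_{\pi'}]\int_1^2\la^{-k-1}\d\la,\qquad\text{that is,}\qquad\sum_{\pi'}\E[A_{\pi'}]=k\,\E[A_\pi].
\]
By induction, \eqref{eq_main} defines probability measures that are consistent in $k$, and \eqref{eq_mom} holds. These measures are exchangeable, and they are consistent in the grid by Lemma \ref{lem_W}(b).

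Kolmogorov's theorem therefore gives nested exchangeable partitions $(\tilde\Pi_q)_{q\in D}$. Set $T_{ij}=\inf\{q\in D:i\sim j\text{ in }\tilde\Pi_q\}$. For $s<1$, the restrictions of $\Pi_s$ and $\tilde\Pi_q$ to $\{1,\dots,k\}$ agree when $q>s$ is close to $s$. Approximate any grid from the right by grids in $D$. The weights $A_\pi$ converge by right-continuity, and they are bounded by $|u_1^{(k)}(1)|$. Hence \eqref{eq_main} holds on every grid.

For a bounded chain, $R_cR_\la\ph=R_{c\la}\ph$ and $(R_\la\ph)_1'(c)=\ph_1'(c\la)/\ph_1'(\la)$. For $u=R_L\ph$, the left side of \eqref{eq_B} is therefore
\[
\frac1M\int_0^\infty H(R_{c\la}\ph)\,c\,\ph_1'(c\la)\,\d\la=\E[H(R_L\ph)].
\]
Finally, \eqref{eq_Pphi} follows from Lemma \ref{lem_W}(c).
\end{demo}

\begin{demo}{Lemma \ref{lem_sampling}}
Let $N_\pi$ be the sum, over the $k$-tuples of level-$1$ vertices whose tree is $\pi$, of the product of their masses. We show by induction on $n$ that $\E[N_\pi e^{-\la Z_n}]=W_\pi(\la)$. For $n=1$, both sides equal $\E[Z_1^ke^{-\la Z_1}]$.

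Let $n\ge2$, and let $\pi^1,\dots,\pi^d$ be the subtrees carried by the blocks of $\pi_{n-1}$. If the root has $\xi$ children, there are $\xi(\xi-1)\cdots(\xi-d+1)$ ways to assign distinct children to these subtrees. Each other child contributes a factor $1-\ph_{s_{n-1}}(\la)$. If $f$ is the generating function of $\xi$, the expectation is thus
\[
f^{(d)}\big(1-\ph_{s_{n-1}}(\la)\big)\prod_{i=1}^dW_{\pi^i}(\la).
\]
This equals $W_\pi(\la)$, since $g_n=1-f(1-\cdot)$.

The probability of $\pi$ is $\E[N_\pi Z_n^{-k};Z_n>0]/\P(Z_n>0)$. We conclude with $Z_n^{-k}=\int_0^\infty\la^{k-1}e^{-\la Z_n}\d\la/(k-1)!$ and $\P(Z_n>0)=M$. For a population, take as level $j$ the generation living at time $\max\{t_i:t_i\le s_j\}$, and as mass the number of descendants at time $0$.
\end{demo}

\begin{demo}{Proposition \ref{prop_cv}}
For $c\le1$, Proposition \ref{prop_app}(c) and \eqref{eq_mom} give $\E[(u^m_t)'(c)]\le\E[(u_1^m)'(c)]=1/c$. Tightness follows from Markov's inequality and Proposition \ref{prop_app}(b). By Proposition \ref{prop_app}(c), the relation of admissible composition passes to the limit, the right limits exist, and $u$ is a chain.

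Write $J_c(u)=cu_1'(c)$. For $c\ge1$, $J_c$ is continuous and bounded by $c$. So \eqref{eq_B} passes to $\tilde u$ for bounded continuous $H$, and hence for all measurable $H\ge0$. For $c<1$, apply \eqref{eq_B} with $1/c$ to the function $(H\circ R_c)J_c$. Since
\begin{equation}\label{eq_cocycle}
J_c(R_{1/c}u)\,J_{1/c}(u)=1,
\end{equation}
the result is \eqref{eq_B} for $c$. As $R_c$ commutes with right limits, $u$ is balanced.

On a grid in $D$, $A_\pi$ is a continuous function on the set of chains indexed by $D$. By Lemma \ref{lem_W}(a), Proposition \ref{prop_app}(b) and \eqref{eq_mom},
\[
\E[A_\pi(u^m)^2]\le\E\,|(u_1^m)^{(2k-1)}(1)|=(2k-2)!\,.
\]
Hence $\E[A_\pi(u^m)]\to\E[A_\pi(\tilde u)]$. For $r_{ij}\in D$, the event $\{T^m_{ij}\le r_{ij}\text{ for all }i<j\le k\}$ is a union of trees on one grid. So the distribution functions of the $T^m$ converge on a dense set. By dominated convergence, the right-continuous version of their limit is the distribution function of the genealogy of $u$. This proves convergence in law.
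\end{demo}

\begin{demo}{Proposition \ref{prop_log}}
Let $(a_{j,d})$ be the array given by (iii), and put
\[
h_j(x)=\sum_{d\ge1}a_{j,d}\frac{x^d}{d!},\qquad z_0=z,\qquad z_j=h_j(z_{j-1}).
\]
By Fa\`a di Bruno's formula for series with nonnegative coefficients, $z_n=\sum_{k\ge1}\frac{z^k}{k!}\sum_\pi A_\pi$, where the inner sum is over trees with $k$ leaves. By \eqref{eq_main},
\[
\E[z_n]=\sum_{k\ge1}\frac{z^k}k=:\ell<\infty .
\]
As $h_j(x)\ge x$, we have $0<z\le z_j\le z_n<\infty$ almost surely. Therefore
\[
f_j(s)=h_j(sz_{j-1})/z_j
\]
is a probability generating function, with $f_j(0)=0$. Our environment is $(f_1,\dots,f_n)$, where the array is drawn from its original law biased by $z_n/\ell$.

Given the array, an individual of generation $j$ has $d$ children with probability $a_{j,d}z_{j-1}^d/(d!\,z_j)$. The powers of the $z_j$ telescope, so a given plane tree with $k$ leaves has probability $z^kz_n^{-1}\prod(a_{j,d}/d!)$, the product being over its internal vertices. A tree $\pi$ with labelled leaves has $\prod d!$ plane versions, and each labelling has probability $1/k!$. So $\pi$ has conditional probability $z^kA_\pi/(k!\,z_n)$. Under the biased law, its probability is
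\[
\frac{z^k\,\E[A_\pi]}{k!\,\ell}=\frac{z^k}{k\ell}\,P_T(\pi),
\]
as claimed.
\end{demo}

\begin{demo}{Theorem \ref{th_class}}
The last assertion is in Lemma \ref{lem_balanced}, and (ii) clearly implies (iii). If $T\in\cC$, apply Proposition \ref{prop_cv} to a subsequence of the balanced chains of approximating populations. This gives (ii).

Assume (iii), fix a grid with $s_1>0$, and let $z\uparrow1$ in Proposition \ref{prop_log}. Then $Z\to\infty$ in probability, so $k$ independent picks are distinct with probability tending to $1$. Given $Z$ and given that the picks are distinct, their tree has law $P_T$, because $T$ is exchangeable. Thus the genealogy obtained by rounding each $T_{ij}$, $i\ne j$, up to the grid belongs to $\cC$. Let the mesh tend to $0$. Since $\cC$ is closed, $T\in\cC$.
\end{demo}

\section{Structure of the limiting genealogies}\label{sec_struct}

\begin{demo}{Theorem \ref{th_struct}}
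(a) For measurable $F\ge0$, apply \eqref{eq_B} to $H=F(\cdot,1/c)$ and integrate against $\d c/c$. Since $J_c\,\d c/c=\d u_1(c)$, we get
\begin{equation}\label{eq_transport}
\E\int_0^\infty F(u,c)\,\frac{\d c}c=\E\int_0^\infty F(R_cu,1/c)\,\d u_1(c).
\end{equation}
Put $M_-=-u_1(0+)$, $M_+=u_1(\infty)$ and $M=M_-+M_+$. Then
\[
M_\pm(R_cu)=\frac{M_\pm\mp u_1(c)}{J_c},\qquad M(R_cu)=\frac M{J_c},\qquad J_{1/c}(R_cu)=\frac1{J_c}.
\]
The event $E=\{M_-<\infty=M_+\}$ is invariant under every $R_c$. With $F=\one_E\one_{c<1}J_c/M_-$, equation \eqref{eq_transport} reads
\[
\P(E)=\E\Big[\one_E\int_1^\infty\frac{\d u_1(c)}{M_-+u_1(c)}\Big].
\]
The integral is infinite on $E$, so $\P(E)=0$. The choice $\one_{c>1}J_c/M_+$ excludes $\{M_+<\infty=M_-\}$ in the same way. The two remaining events are invariant, so conditioning on them preserves \eqref{eq_B}. Finally, $F=H(u)\one_{M<\infty}J_c/M$ gives
\[
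\E[H(u);M<\infty]=\E\Big[\frac1M\int_0^\infty H(R_cu)\,\d u_1(c);\,M<\infty\Big].
\]
With $H=A_\pi$, this says that a bounded balanced chain $u$ has the genealogy $\E[P_u]$.

\smallskip
(b) Let $\ph^m$ be the chain \eqref{eq_popchain} of the $m$-th population, and suppose that $Z/\ell_m$ converges in law to $X\in(0,\infty)$. Put $\psi^m=R_{1/\ell_m}\ph^m$. Then $\psi^m_1$ converges in $\cA$ to an affine image of $1-\E[e^{-\la X}]$. By Proposition \ref{prop_app}(b,c), every subsequence has a further subsequence along which $\psi^m_t$ converges for all $t\in D$. Taking right limits, we obtain a bounded chain $\psi$.

The variable $L_m$ attached to $\ph^m$ has density $\E[Ze^{-\la Z}\mid Z>0]$, so it has the law of $\mathbf e/Z$ with $\mathbf e$ an independent standard exponential variable. Hence $\ell_mL_m$ converges in law to $\mathbf e/X$, whose density is proportional to $\psi_1'$. Since $R_{L_m}\ph^m=R_{\ell_mL_m}\psi^m$, Proposition \ref{prop_cv} shows that the genealogies converge to $P_\psi$ along the subsequence.

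Conversely, let $\ph$ be a bounded chain. By Proposition \ref{prop_app}(c), each $\ph_t$ is bounded below, so we may assume that $\ph_t(0+)=0$. Let $m$ be a power of $2$, take the grid $s_j=j/m$, and put
\[
f_j(s)=1-\frac{g_j\big((1-s)\,\ph_{s_{j-1}}(m)\big)}{\ph_{s_j}(m)},\qquad1\le j\le m.
\]
This function is absolutely monotone on $(0,1)$, with $f_j(0)=0$ and $f_j(1-)=1$. It is therefore a probability generating function. The chain of this environment at time $s_j$ is $\la\mapsto\ph_{s_j}(m(1-e^{-\la}))/\ph_{s_j}(m)$. Hence $Z/m$ converges in law to the variable $X\in(0,\infty)$ with $1-\E[e^{-\la X}]=\ph_1(\la)/\ph_1(\infty)$. Moreover, the image of this chain under $R_{1/m}$ converges on $D$ to $R_1\ph$. By the first part, the genealogies converge to $P_\ph$.

\smallskip
(c) The set $\cC$ is weakly compact, and it is the closed convex hull of the laws of genealogies in deterministic environments. By Milman's theorem \cite{Phelps}, the extreme points of the compact closed convex hull of a set lie in the closure of that set.

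\smallskip
(d) Let $u$ be balanced and continuous. Fix $r_1,\dots,r_q\in(0,1]$ and $d_1,\dots,d_q\ge1$, and put $p=\sum(d_i-1)$. We first show that $\E\prod_i|u_{r_i}^{(d_i)}(1)|$ is determined by the genealogy.

On a grid containing the $r_i$, Lemma \ref{lem_W}(a) expands $\prod_i|u_{r_i}^{(d_i)}(1)|$ as a polynomial in the $a_{j,d}$, $2\le d\le p+1$. Its coefficients do not depend on $u$, and are bounded in terms of the $d_i$ alone. In each monomial, the numbers $d-1$ add up to $p$. A monomial whose factors belong to distinct cells is the weight of a tree with $p+1$ leaves, so its expectation is given by \eqref{eq_main}. With $\alpha_j=\sum_{d=2}^{p+1}a_{j,d}$, the other monomials contribute at most
\[
C\,\max_j\alpha_j\,\Big(1+\sum_j\alpha_j\Big)^{p},
\]
where $C$ does not depend on the grid. By Proposition \ref{prop_app}(c), $\alpha_j$ is at most the increment of $t\mapsto\sum_{d=2}^{p+1}|u_t^{(d)}(1)|$ over the $j$-th cell. This function is continuous and starts from $0$. Its value at $1$ has finite moments of all orders, by Proposition \ref{prop_app}(b) and \eqref{eq_mom}. So the expected contribution of the other monomials vanishes with the mesh.

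Now write $u_r'(\la)=\int e^{(1-\la)x}\nu_r(\d x)$. We have just determined all the moments of the probability measure $\E[\nu_{r_1}\otimes\dots\otimes\nu_{r_q}]$. The $n$-th moments of its marginals are at most $n!$, so the measure itself is determined. Its Laplace transform gives $\E\prod_iu'_{r_i}(\la_i)$ for $\la_i\ge1$. Since repetitions are allowed, these are all the mixed moments of the $[0,1]$-valued variables $u'_r(\la)$, $\la\ge1$. By analyticity, these variables determine $u$.
\end{demo}

\begin{remark}\upshape
The simplest unbounded chain is $u_t(\la)=(\la^{\alpha_t}-1)/\alpha_t$, where $\alpha_t$ decreases to $\alpha_1=0$ and $u_1=\log$. It is fixed by every $R_c$, and gives a time-changed Bolthausen--Sznitman coalescent (Section \ref{sec_coal}). There are many others. Let $h$ be positive and continuous with $h(4z)=h(z)$, and set $\psi(\la)=\int_0^\infty(1-e^{-\la z})h(z)z^{-3/2}\d z$, so that $\psi(4\la)=2\psi(\la)$. Put $\ph_t=\psi$ for $t<1$ and $\ph_1=\log\psi$. If $L$ has density proportional to $\ph_1'$ on $[1,4]$, then periodicity and the computation in Lemma \ref{lem_balanced} show that $R_L\ph$ is balanced.
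\end{remark}

\section{Binary genealogies}\label{sec_binary}

\subsection{Results}

We first identify the chains of the time-changed birth-death genealogies.

\begin{lemma}\label{lem_crown}
\begin{enumerate}[\upshape(a)]
\item Let $\tau$ be a deterministic clock, $\zeta=\tau(1)$, and $\rho_t=\sup\{x:\tau(x)\le t\}$ for $t<\zeta$. Then $\tau(U^\circ)$ and $\tau(U)$ have laws $P_\ph$, where $\ph_t(\la)=\la/(1+\rho_t\la)$ for $t<\zeta$ and, for $t\ge\zeta$,
\[
\ph_t(\la)=1-\frac1{1+\la}\quad\text{for }U^\circ,\qquad\ph_t(\la)=1-\frac1{(1+\la)^2}\quad\text{for }U.
\]
\item $U^\circ$ has the law of $SU$, where $S$ is uniform on $(0,1)$ and independent of $U$.
\end{enumerate}
\end{lemma}

The converse direction of Theorem \ref{th_binary} rests on the Schwarzian derivative
\[
\cS u=\frac{u'''}{u'}-\frac32\Big(\frac{u''}{u'}\Big)^2 .
\]
It vanishes identically iff $u$ is a M\"obius map, and satisfies $\cS(g\circ u)=(\cS g\circ u)\,u'^2+\cS u$. For a normalized chain, put $b_t=-u_t''(1)$, $b_{0-}=0$ and $u_{0-}(\la)=\la-1$. Then $b$ is nondecreasing, $a_{j,2}$ is its increment over the $j$-th cell, and
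\begin{equation}\label{eq_schwarz}
\cS u_{s_i}(1)=\sum_{j\le i}\Big(a_{j,3}-\frac32a_{j,2}^2\Big).
\end{equation}
The two terms on the right are the weights of a triple merger and of two simultaneous mergers.

\subsection{Proofs}

\begin{demo}{Lemma \ref{lem_crown}}
View $\mathbf e$ as the position of the first atom higher than $1$, in a Poisson measure with intensity $\d l\,x^{-2}\d x$ on $(0,\infty)^2$. Do the same for $\mathbf e'$ on the left.

(a) The atoms higher than $x$ cut the half-line into intervals with independent exponential lengths of mean $x$. For $x<y$, an interval of level $y$ is the union of a geometric number of intervals of level $x$, and these numbers are independent of each other and of the lengths. We can thus apply Lemma \ref{lem_sampling}, with the lengths as masses. It gives the function $x\la/(1+x\la)$ at level $x$. For $U$, the root has two children of level $1$. Grid times with $\rho_t=0$ carry no merger, on either side of \eqref{eq_Pphi}, and can be deleted.

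(b) Let $S$ be the height of the highest atom over $(0,\mathbf e)$, and let $l,l'$ be its distances to the two endpoints. The density of $(S,l,l')$ is
\[
e^{-(l+l')}\,s^{-2}\,e^{-(l+l')(1/s-1)}=s^{-2}e^{-(l+l')/s}.
\]
So $S$ is uniform, and given $S$, the distances are independent exponential variables of mean $S$. The other atoms form a Poisson measure restricted to heights below $S$. Dividing both coordinates by $S$ preserves the intensity.
\end{demo}

\begin{demo}{Theorem \ref{th_binary}}
Assume (ii). Then $T\in\cC$ by Lemma \ref{lem_crown}(a) and Theorem \ref{th_class}. The two probabilities vanish because the atoms have distinct heights and $\tau$ is injective.

Assume (i), and let $u$ be a balanced chain for $T$. On the grid $s_j=j2^{-m}$, formula \eqref{eq_main} gives
\begin{align*}
\E\sum_ja_{j,3}&=2\,\P(T_{12},T_{13},T_{23}\text{ lie in one cell}),\\
\E\sum_ja_{j,2}^2(b_1-b_{s_j})&=6\,\P(T_{12},T_{34}\text{ lie in one cell, and }T_{13}\text{ in a later one}).
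\end{align*}
Both probabilities tend to $0$ as $m\to\infty$. Along a subsequence, both sums tend to $0$ almost surely.

\smallskip
\emph{Step 1 : the form of the chain.} Let $\zeta=\min\{t:b_t=b_1\}$. By Proposition \ref{prop_app}(a), $u_t=u_1$ iff $t\ge\zeta$. In particular $\zeta$ is invariant under every $R_c$.

For $t\in D$ with $t<\zeta$, we have $b_1-b_t>0$, and hence $\sum_{s_j\le t}a_{j,2}^2\to0$. So $b$ has no jump on $[0,\zeta)$, including at $0$. By \eqref{eq_schwarz} and right-continuity, $\cS u_t(1)=0$ for all $t<\zeta$. By \eqref{eq_B}, an almost sure property of $u$ is also an almost sure property of $R_cu$. Apply this to all rational $c$, noting that $\cS(R_cu)_t(1)=c^2\,\cS u_t(c)$. We find that, almost surely, $\cS u_t\equiv0$ for all $t<\zeta$. Thus
\[
u_t(\la)=\frac{\la-1}{1+\beta_t(\la-1)},\qquad\beta_t=b_t/2,\qquad t<\zeta,
\]
and $\beta_t\le1$ because $u_t$ has no pole in $(0,\infty)$. The left limit $u_{\zeta-}$ has the same form, with $\beta:=b_{\zeta-}/2$.

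Write $u_1=g\circ u_{\zeta-}$. Then $g'''(0)$ is the limit of $a_{j,3}$ over the cells containing $\zeta$, so it is $0$. By Proposition \ref{prop_app}(a), $g$ is a polynomial of degree at most $2$.

\smallskip
\emph{Step 2 : the chain is bounded.} If $\beta=0$, then $g$ is increasing and concave on $(-1,\infty)$, hence affine. So $u_1$ is bounded below but not above. If $\beta=1$, the range of $u_{\zeta-}$ is $(-\infty,1)$, and $u_1$ is bounded above but not below. Theorem \ref{th_struct}(a) excludes both cases. Hence $0<\beta<1$ and $\zeta>0$, the chain is bounded, and the law of $T$ is $\E[P_u]$.

\smallskip
\emph{Step 3 : identification of $P_u$.} The law $P_u$ is unchanged by a dilation of $\la$ and by increasing affine changes of the $u_t$. After replacing $\la$ by $\la(1-\beta)/\beta$, we may therefore replace $u_t$ by
\[
\frac\la{1+\rho_t\la},\qquad\rho_t=\frac{1-\beta}\beta\,\frac{\beta_t}{1-\beta_t},\qquad t<\zeta.
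\]
Here $\rho$ is continuous and nondecreasing, $\rho_0=0$ and $\rho_{\zeta-}=1$. We may also assume that $g$ maps $(0,1)$ onto itself. Being increasing, concave and of degree at most $2$, it is of the form
\[
g(x)=(1-p)\,x+p\,\big(1-(1-x)^2\big),\qquad p\in[0,1].
\]
Put $\tau(x)=\min\{t:\rho_t\ge x\}$ for $x<1$ and $\tau(1)=\zeta$. This is a clock, since $\rho$ is continuous.

A tree with $W_\pi\ne0$ has a single block from the first grid time $s_j\ge\zeta$ onwards. So the right side of \eqref{eq_Pphi} is linear in $g$. By Lemma \ref{lem_crown}(a), $P_u$ is the mixture of the laws of $\tau(U^\circ)$ and $\tau(U)$, with weights $1-p$ and $p$. By Lemma \ref{lem_crown}(b), $\tau(U^\circ)$ is $U$ run on the independent clock $x\mapsto\tau(Sx)$. Averaging over $u$ gives (ii).
\end{demo}

\section{Comparison with coalescents, and mutational patterns}\label{sec_coal}

\subsection{Results}

The obstruction behind Theorem \ref{th_lambda} is already visible on four lineages.

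\begin{proposition}\label{prop_ineq}
Let $T\in\cC$. Let $I,J,K$ be cells of a grid, with $K$ later than $I$ and $J$. Put $p(I,J)=\P(T_{12}\in I,\,T_{34}\in J,\,T_{13}\in K)$. Then
\[
p(I,J)^2\le p(I,I)\,p(J,J).
\]
\end{proposition}

This holds for every branching population, before any limit is taken. For Kingman's coalescent, the corresponding density of $(T_{12},T_{34})$ is proportional to $e^{-2(s\vee s')-3(s\wedge s')}$. The inequality then fails whenever $I$ and $J$ are short enough intervals around two distinct times, and it fails equally after any deterministic time change.

Among continuous chains, the Bolthausen--Sznitman coalescent is extremal.

\begin{proposition}\label{prop_extremal}
If $T$ has a continuous balanced chain, the probability that $k$ lineages merge at $k-1$ distinct times is $k\,\E[(b_1/2)^{k-1}]\ge k\,2^{1-k}$. Equality holds for the Bolthausen--Sznitman coalescent. In particular, three lineages undergo a triple merger with probability at most $1/4$.
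\end{proposition}

Finally, put Poissonian mutations at rate $\theta$ on the lineages, under the infinite-site model, as in \cite{ADL}. Let $\xi_j$ be the number of mutations carried by exactly $j$ individuals in a sample of size $k$.

\begin{proposition}\label{prop_sfs}
The limits in law of the site frequency spectra $(\xi_1,\dots,\xi_{k-1})$ of branching populations are exactly the spectra of the genealogies in $\cC$. For the genealogy of a balanced chain $u$ and $1\le j\le k-1$,
\[
\E[\xi_j]=\frac\theta{(k-1)!}\binom kj\int_0^1\E\bigg[\big|u_t^{(j)}(1)\big|\;\Big|\Big(\frac{u_1'}{u_t'}\Big)^{(k-j)}(1)\Big|\bigg]\d t .
\]
\end{proposition}

\subsection{Proofs}

We write $b(I)$ for the increment of $b$ over an interval $I$.

\begin{demo}{Proposition \ref{prop_ineq}}
By \eqref{eq_main}, $p(I,J)=\E[b(I)b(J)b(K)]/6$, whether $I$ and $J$ are equal or not. Apply the Cauchy--Schwarz inequality.
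\end{demo}

\begin{demo}{Theorem \ref{th_lambda}}
We index chains and grids by the time $t\in[0,\infty]$ of the coalescent.

\smallskip
\emph{Necessity.} With $j+2$ blocks, a given pair merges at rate $m_j=\int(1-x)^j\Lambda(\d x)$. The total merger rate with $n$ blocks is $q_n=\int\big(1-(1-x)^n-nx(1-x)^{n-1}\big)x^{-2}\Lambda(\d x)$. A direct computation gives
\[
q_{j+2}-q_{j+1}=(j+1)m_j=:\gamma_j .
\]
Hence a given sequence of $k-1$ binary mergers of $k$ lineages, at times $t_{k-2}<\dots<t_0$, has density
\begin{equation}\label{eq_dens}
\prod_{j=0}^{k-2}m_je^{-\gamma_jt_j}=\frac1{(k-1)!}\prod_{j=0}^{k-2}\gamma_je^{-\gamma_jt_j}.
\end{equation}
If $\gamma_1=0$, then $\Lambda$ is a multiple of $\delta_1$. Otherwise every $\gamma_j$ is positive.

Fix $n\ge1$ and put $Y=\prod_{i=1}^nb((i,i+1])$. Let $I,J\subset(0,1]$ be equal or disjoint intervals, open on the left and closed on the right. Consider three trees, with $n+1$, $n+2$ and $n+3$ leaves, whose last $n$ mergers are binary and fall one in each interval $(i,i+1]$. Before time $1$, the first tree has no merger, the second has one binary merger in $I$, and in the third $\{1,2\}$ merges in $I$ and $\{3,4\}$ merges in $J$. Comparing \eqref{eq_main} with \eqref{eq_dens}, we find that $C:=\E[Y]>0$ and
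\begin{align*}
\E[Y\,b(I)]&=C\int_I\gamma_ne^{-\gamma_ns}\,\d s,\\
\E[Y\,b(I)b(J)]&=C\int_I\int_J\gamma_n\gamma_{n+1}\,e^{-\gamma_n(s\vee s')-\gamma_{n+1}(s\wedge s')}\,\d s'\,\d s .
\end{align*}
The second formula also holds for $I=J$, because a $\Lambda$-coalescent has no simultaneous mergers.

We now use the Cauchy--Schwarz inequality twice. First, $\E[Yb(I)]^2\le\E[Y]\,\E[Yb(I)^2]$. Taking $I=(h,2h]$ and letting $h\to0$ gives $\gamma_n\le\gamma_{n+1}$. Second, $\E[Yb(I)b(J)]^2\le\E[Yb(I)^2]\,\E[Yb(J)^2]$. Shrinking $I$ and $J$ to points $s<s'$ gives
\[
e^{-2\gamma_ns'-2\gamma_{n+1}s}\le e^{-(\gamma_n+\gamma_{n+1})(s+s')},
\]
that is, $\gamma_{n+1}\le\gamma_n$. So $m_j=c/(j+1)$ for all $j\ge1$, with $c=\gamma_1$. The measures $(1-x)\Lambda(\d x)$ and $c(1-x)\d x$ on $[0,1]$ then have the same moments. Hence $\Lambda(\d x)=c\,\d x+c'\delta_1(\d x)$.

\smallskip
\emph{Sufficiency.} This is a form of the construction in \cite{BLG}. Let $\zeta$ be exponential with rate $c'$ (infinite if $c'=0$). Put $\alpha_t=e^{-ct}$ for $t<\zeta$ and $\alpha_t=0$ for $t\ge\zeta$. Let $u_t(\la)=(\la^{\alpha_t}-1)/\alpha_t$, read as $\log\la$ when $\alpha_t=0$. This chain is fixed by all rescalings and satisfies $\la u_\infty'(\la)=1$, so it is balanced.

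On a grid, put $\alpha_{s_0}=1$ and $\beta_j=\alpha_{s_j}/\alpha_{s_{j-1}}$, with $0/0=0$. Then $a_{j,d}=\alpha_{s_{j-1}}^{d-1}\prod_{i=1}^{d-1}(i-\beta_j)$. If $\pi_j$ has $k_j$ blocks, it follows that
\[
\frac{A_\pi}{(k-1)!}=\prod_{j=1}^n\bigg[\frac{(k_j-1)!}{(k_{j-1}-1)!}\,\beta_j^{k_j-1}\prod_{B\in\pi_j}\prod_{i=1}^{d_j(B)-1}(i-\beta_j)\bigg].
\]
The bracket is the probability that the blocks of $\pi_{j-1}$ are grouped as in $\pi_j$ by a Poisson--Dirichlet$(\beta_j,0)$ partition. For $\beta_j=e^{-ch}$, this is the transition probability of the Bolthausen--Sznitman coalescent over a time $ch$ \cite{BS,Pitman}. For $\beta_j=0$, all blocks merge. So the genealogy of $u$ is the Bolthausen--Sznitman coalescent at speed $c$, ended by a total merger at time $\zeta$. This is the required $\Lambda$-coalescent.
\end{demo}

\begin{demo}{Proposition \ref{prop_extremal}}
There are $k!\,(k-1)!/2^{k-1}$ sequences of $k-1$ binary mergers. By \eqref{eq_main}, each of them occurs in distinct cells with probability
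\[
\frac1{(k-1)!}\,\E\sum_{j_1<\dots<j_{k-1}}a_{j_1,2}\cdots a_{j_{k-1},2}.
\]
Since $b$ is continuous with $b_0=0$, the sum increases to $b_1^{k-1}/(k-1)!$ along the dyadic grids. This gives the formula. The bound follows from Jensen's inequality and $\E[b_1]=1$. When $u_1=\log$, we have $b_1=1$.
\end{demo}

\begin{demo}{Proposition \ref{prop_sfs}}
For a nonempty proper subset $B$ of the sample, the branch whose descendants are exactly $B$ has length
\[
\Big(\min_{i\in B,\,i'\notin B}T_{ii'}-\max_{i,i'\in B}T_{ii'}\Big)^+,
\]
a continuous function of $T$. Given these lengths, the numbers of mutations on the branches are independent Poisson variables. The first assertion follows from the compactness of $\cC$.

The mean $\E[\xi_j]$ is $\theta\binom kj$ times the integral over $t$ of the probability that $\{1,\dots,j\}$ is a block of $\Pi_t$ restricted to the sample. By \eqref{eq_main} on the grid $(t,1)$, this probability is
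\[
\frac1{(k-1)!}\,\E\Big[|u_t^{(j)}(1)|\sum_\sigma|g_{t,1}^{(|\sigma|+1)}(0)|\prod_{B\in\sigma}|u_t^{(|B|)}(1)|\Big],
\]
where $\sigma$ runs over the partitions of the other $k-j$ labels. By Fa\`a di Bruno's formula, the sum is the absolute value of the $(k-j)$-th derivative at $1$ of $g_{t,1}'\circ u_t=u_1'/u_t'$.
\end{demo}

\appendix
\section{Appendix}

For $u,v\in\cA$, write $u\preceq v$ if $v=g\circ u$ with $g$ admissible on the range of $u$. Then $g(0)=0$ and $g'(0)=1$.

\begin{proposition}\label{prop_app}
\begin{enumerate}[\upshape(a)]
\item Admissible functions are analytic and stable under composition. If some derivative of an admissible function vanishes at a point, that derivative vanishes identically.
\item For $u\in\cA$, there is a probability measure $\nu$ on $[0,\infty)$ with $u'(\la)=\int e^{(1-\la)x}\nu(\d x)$. For integers $k,p\ge1$, $|u^{(k)}(1)|^p\le|u^{(p(k-1)+1)}(1)|$. For any constants $K_m$, the set $\{u\in\cA:u'(1/m)\le K_m\text{ for all }m\ge2\}$ is compact.
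\item The relation $\preceq$ is closed, and the numbers $g^{(d)}(0)$ depend continuously on $(u,v)$. If $u\preceq v$, then $u\ge v$, $u'\le v'$ on $(0,1]$, $u'\ge v'$ on $[1,\infty)$, and
\[
|v^{(d)}(1)|\ge|u^{(d)}(1)|+|g^{(d)}(0)|\qquad(d\ge2),
\]
with equality for $d=2$. A $\preceq$-monotone sequence that is bounded above for $\preceq$ converges in $\cA$.
\end{enumerate}
\end{proposition}

\begin{demo}{Proposition \ref{prop_app}}
(a) A completely monotone function on an interval is analytic \cite[Ch.~IV]{Widder}. Stability under composition follows from Fa\`a di Bruno's formula. Each $|g^{(d)}|$ is nonincreasing. If it vanishes at a point, it vanishes to the right of that point, and hence everywhere.

(b) The representation is Bernstein's theorem \cite[Ch.~IV]{Widder}. The inequality is Jensen's, since $|u^{(k)}(1)|=\int x^{k-1}\nu(\d x)$. The function $u'$ extends holomorphically to $\{\mathrm{Re}\,\la>0\}$, with $|u'(\la)|\le u'(\mathrm{Re}\,\la)$. Montel's theorem gives relative compactness. Any limit of the derivatives is completely monotone and equal to $1$ at $1$, hence positive, so the limit function is in $\cA$.

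(c) Since $u'>0$, the map $g=v\circ u^{-1}$ and its derivatives depend continuously on $(u,v)$, locally uniformly on the range of $u$. So the sign conditions pass to the limit. The first three inequalities follow from the concavity of $g$, and the last one from Fa\`a di Bruno's formula. Along a monotone sequence that is bounded above, the derivatives converge pointwise by monotonicity, and the sequence is relatively compact by (b).
\end{demo}

\end{document}
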